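\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mr}{\mathrm{MR}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\divv}{\operatorname{div}}

\title{A short proof of maximal parabolic regularity for
non-autonomous divergence form operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
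\maketitle

\begin{abstract}
Disser, ter Elst and Rehberg proved that divergence form operators with
coefficients which are merely measurable in time and space have maximal parabolic
$L^r(J;W^{-1,q}_\fD)$-regularity for $r$ and $q$ near $2$, under mixed boundary
conditions on rough domains. We give a short proof which quotes only the
Riesz--Thorin theorem and the Marcinkiewicz multiplier theorem, both for mixed
norms. The main step is an explicit formula which trades the Dirichlet condition
for one additional space variable.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

This paper concerns the initial value problem
\begin{equation}\label{e-intro}
u'(t)-\nabla\cdot\mu_t\nabla u(t)+u(t)=f(t),\qquad u(0)=0,
\end{equation}
on an interval $J=(0,T)$ and a bounded open set $\Omega\subset\R^d$. A Dirichlet
condition is imposed on a closed set $\fD\subset\partial\Omega$ and the natural
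boundary condition elsewhere. The coefficients are bounded, elliptic and
measurable. By a classical theorem of Lions, the problem has maximal
$L^r(J;W^{-1,q}_\fD)$-regularity if $r=q=2$. Gr\"oger \cite{Gro} obtained the same
for $r=q$ slightly above $2$ on his class of regular sets. Disser, ter Elst and
Rehberg \cite[Theorem~7.3]{DER} showed that $r$ and $q$ may vary independently
near $2$, and that it suffices to have an Ahlfors--David regular set $\fD$ and
bi-Lipschitz charts around $\overline{\partial\Omega\setminus\fD}$. Our purpose is
to give a simpler proof of their theorem.

The proof in \cite{DER} begins with maximal regularity for an autonomous operator
on $W^{-1,q}_\fD$. This rests on the $L^q$ square root theorem of \cite{ABHR}, on
the interpolation and elliptic regularity theorems of \cite{HJKR}, and on
Lamberton's theorem \cite{Lam}. The autonomous result is used to interpolate the
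spaces of maximal regularity, and then Sneiberg's theorem \cite{Sne} is applied
once for each exponent. Meinlschmidt's extension to systems \cite{Mei} builds on
the same theory, and we know of no other route in this geometry. On the whole
space there is a quicker one. Kaplan \cite{Kap} observed that a parabolic operator
becomes coercive if one splits the time derivative into two halves and modifies
the test function with the Hilbert transform. Auscher, Bortz, Egert and Saari
\cite{ABES} combined this with Sneiberg's theorem to prove higher integrability.
Their argument is the closest predecessor of our Section~\ref{S4}.

Kaplan's form involves both $W^{1,q}_\fD$, for the function, and $L^q$, for its
half derivative in time. In order to transfer it from $\Omega$ to a Euclidean
space, one therefore needs a retraction which acts on both spaces at once. The
usual projection onto the functions vanishing on $\fD$ is built from the trace
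operator and has no meaning on $L^q$, see the introduction of \cite{BE}. Our main
observation is that a common retraction can be written down in dimension $d+1$.
One multiplies a function of $x$ by a factor which oscillates in a new variable
$y$ with frequency about $1/\dist(x,\fD)$. By Hardy's inequality the product is in
$W^{1,q}(\R^{d+1})$. Conversely, integration in $y$ against this factor forces an
arbitrary element of $W^{1,q}(\R^{d+1})$ to vanish on $\fD$.

We have not seen this retraction before, but its ingredients are familiar. Dyadic
boundary layers are standard for weighted spaces \cite[Chapter~3]{Tri}, and the
conversion of a large parameter into a frequency in a new variable is a device of
Agmon \cite{Agm}. An additional dimension is also used, in a different way, in
\cite[Section~6]{BE}.

The retraction turns \eqref{e-intro} into an equation for a single operator which
is bounded on every space $L^r(\R;L^q(\R^{d+1}))$ and coercive for $r=q=2$. We
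invert this operator with a Neumann series, as in the work of Meyers \cite{Mey} and
Gr\"oger \cite{Gro}. Both exponents are treated in one step. No autonomous problem
on $\Omega$ has to be solved first, and the proof uses no square root estimates,
semigroups, trace theory or interpolation of Sobolev spaces. The theorems of Lions
and Sneiberg are not needed either.

The paper is arranged as follows. Section~\ref{S2} contains the two quoted
results. In Section~\ref{S3} we construct the retraction, including proofs of the
extension lemma and the Hardy inequality on which it depends. In Section~\ref{S4}
we solve the equation on the real line, and in Section~\ref{S5} we deduce the main
result, Theorem~\ref{t-main}. Section~\ref{S6} consists of two remarks.

\section{Preliminaries}\label{S2}

Fix $T>0$ and write $J=(0,T)$. All spaces are complex, and all pairings
$\langle\cdot,\cdot\rangle$ are sesquilinear extensions of an $L^2$ inner product.

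\begin{defn}\label{d-mr}
Let $Y$ be a Banach space which is continuously and densely embedded in a Banach
space $X$, and let $r\in(1,\infty)$. For an open interval $J_0$ put
\[
\mr^r(J_0;Y,X)=L^r(J_0;Y)\cap W^{1,r}(J_0;X),
\]
with norm $\|u\|_{L^r(J_0;Y)}+\|u'\|_{L^r(J_0;X)}$. The subspace of
$\mr^r(J;Y,X)$ given by $u(0)=0$ is denoted by $\mr^r_0(J;Y,X)$. A bounded,
strongly measurable family $\{\ca(t)\}_{t\in J}$ in $\cl(Y;X)$, consisting of
closed operators in $X$, has {\bf maximal parabolic $L^r(J;X)$-regularity} if
$\partial_t+\ca(\cdot)$ maps $\mr^r_0(J;Y,X)$ bijectively onto $L^r(J;X)$.
\end{defn}

The letter $p$ always stands for a pair $(r,q)\in(1,\infty)^2$. We write
$p'=(r',q')$ and $1/p=(1/r,1/q)$, and we abbreviate the pair $(2,2)$ by $2$. For
an open set $O\subset\R^n$ let
\[
L_p(O)=L^r(\R;L^q(O)),
\]
with norm $\|\cdot\|_p$. This is the antidual of $L_{p'}(O)$. Operators on several
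spaces are called {\bf consistent} if they agree on the intersections, and are
then denoted by the same letter.

We need the mixed norm versions of two classical theorems.

\begin{prop}[Riesz--Thorin]\label{p-RT}
Let $K$ act boundedly and consistently on all spaces $L_p(\R^n)$, with norms
$\|K\|_p$. If $\theta\in(0,1)$ and $1/p=(1-\theta)/p_0+\theta/p_1$, then
$\|K\|_p\le\|K\|_{p_0}^{1-\theta}\|K\|_{p_1}^\theta$.
\end{prop}
\begin{proof}
See \cite[Theorems~4.1.2, 5.1.1 and 5.1.2]{BL}.
\end{proof}

\begin{prop}[Marcinkiewicz--Lizorkin]\label{p-mult}
Let $m\in C^\infty(\R^{1+n})$ be such that $z\mapsto z^\nu\partial^\nu m(z)$ is
bounded for every $\nu\in\{0,1\}^{1+n}$. Then the Fourier multiplier with symbol
$m$ is bounded on $L_p(\R^n)$ for all $p$.
\end{prop}
\begin{proof}
See \cite{Liz}.
\end{proof}

\section{Sobolev spaces with mixed boundary conditions}\label{S3}

From now on $\Omega\subset\R^d$ is bounded and open, $d\ge2$, and
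$\fD\subset\partial\Omega$ is closed, possibly empty. The following conditions are
in force for the rest of the paper. They are the first two parts of
\cite[Assumption~5.1]{DER}. We do not use the third part, which asks that $\Omega$
be a $d$-set.

\begin{assu}\label{assu}
\mbox{}
\begin{itemize}
\item[(i)] Each point of $\overline{\partial\Omega\setminus\fD}$ has an open
neighbourhood $U$ with a bi-Lipschitz map $\phi$ from $U$ onto $(-1,1)^d$ which
takes $U\cap\Omega$ onto the part $x_d<0$ of the cube and $U\cap\partial\Omega$
onto the part $x_d=0$.
\item[(ii)] Let $\sigma$ be the restriction to $\fD$ of the $(d-1)$-dimensional
Hausdorff measure. There are $c_0,c_1,s_0>0$ with
$c_0s^{d-1}\le\sigma(B(z,s))\le c_1s^{d-1}$ whenever $z\in\fD$ and $0<s\le s_0$.
\end{itemize}
\end{assu}

\begin{defn}
Let $q\in(1,\infty)$. Write $C^\infty_\fD$ for the set of restrictions to $\Omega$
of functions in $C_c^\infty(\R^d\setminus\fD)$, and $W^{1,q}_\fD$ for its closure
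in $W^{1,q}(\Omega)$. The antidual of $W^{1,q'}_\fD$ is denoted by $W^{-1,q}_\fD$.
\end{defn}

The embeddings $W^{1,q}_\fD\subset L^q(\Omega)\subset W^{-1,q}_\fD$ are continuous
and dense. We put
\[
\delta(x)=\min(1,\dist(x,\fD)),\qquad x\in\R^d,
\]
with $\delta=1$ if $\fD=\emptyset$. Constants hidden in the symbol $\lesssim$
depend only on $\Omega$, $\fD$, the exponents and, later, the ellipticity
constants.

All the geometry that we need is contained in the next theorem.

\begin{thm}\label{t-retract}
There are operators $S$ and $R$, consistent in $q\in(1,\infty)$, such that $RS=I$
and the maps
\begin{align*}
S&\colon L^q(\Omega)\to L^q(\R^{d+1}), & R&\colon L^q(\R^{d+1})\to L^q(\Omega),\\
S&\colon W^{1,q}_\fD\to W^{1,q}(\R^{d+1}), & R&\colon W^{1,q}(\R^{d+1})\to W^{1,q}_\fD
\end{align*}
are bounded for all $q\in(1,\infty)$.
\end{thm}

The proof requires two known lemmas. The first is extension by reflection,
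cf.\ \cite[Lemma~3.2]{ABHR}.

\begin{lemma}\label{l-ext}
There is a bounded extension operator $E\colon L^q(\Omega)\to L^q(\R^d)$,
consistent in $q\in(1,\infty)$, such that for all $\psi\in C^\infty_\fD$ the
function $E\psi$ is Lipschitz, has compact support in $\R^d\setminus\fD$ and
satisfies $\|E\psi\|_{W^{1,q}(\R^d)}\lesssim\|\psi\|_{W^{1,q}_\fD}$.
\end{lemma}
\begin{proof}
Cover the compact set $\overline{\partial\Omega\setminus\fD}$ by finitely many
charts $(U_k,\phi_k)$ and choose $\zeta_k\in C_c^\infty(U_k)$ with
$\sum_k\zeta_k=1$ near this set. Let $\pi_k\colon U_k\to U_k$ be the map which is
given by $(x',x_d)\mapsto(x',-|x_d|)$ in the chart $\phi_k$. It is Lipschitz,
fixes every point of $U_k\cap\overline\Omega$ and is bi-Lipschitz from
$U_k\setminus\overline\Omega$ onto $U_k\cap\Omega$. Define
\[
E\psi=\mathbf 1_\Omega\Bigl(1-\sum_k\zeta_k\Bigr)\psi
      +\sum_k\zeta_k\,(\psi\circ\pi_k).
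\]
Then $E\psi=\psi$ on $\Omega$. If $\psi\in C^\infty_\fD$, then the first term is
in $C_c^\infty(\Omega)$. The other terms are Lipschitz, and they vanish near $\fD$
because $\pi_k$ is continuous and fixes the points of $U_k\cap\fD$. Since
$U_k\cap\partial\Omega$ is a null set, both norm bounds follow from the chain rule
and a change of variables.
\end{proof}

The second is Hardy's inequality, cf.\ \cite{Lew} and \cite[Theorem~6.1]{ABHR}. In
our setting it follows from the usual integration by parts against a vector
field, once powers of $\delta$ are replaced by potentials of $\sigma$. This way of
smoothing the distance is taken from \cite{DFM}.

\begin{lemma}\label{l-hardy}
Let $q\in(1,\infty)$. Then
$\|\psi/\delta\|_{L^q(\R^d)}\lesssim\|\psi\|_{W^{1,q}(\R^d)}$ for every Lipschitz
function $\psi$ with compact support in $\R^d\setminus\fD$.
\end{lemma}
\begin{proof}
We may assume that $\fD\ne\emptyset$. Since $\fD$ is compact,
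Assumption~\ref{assu}(ii) gives $\sigma(B(x,s))\lesssim s^{d-1}$ for all
$x\in\R^d$ and $s>0$, and the reverse bound for $x\in\fD$ and $s\le1$. For $a>0$
and $x\notin\fD$ put
\[
P_a(x)=\int_\fD\frac{d\sigma(z)}{|x-z|^{d-1+a}},\qquad
F(x)=\int_\fD\frac{z-x}{|x-z|^{d-1+q}}\,d\sigma(z).
\]
Summation over the annuli $2^k\delta(x)\le|x-z|<2^{k+1}\delta(x)$, $k\ge0$, gives
$P_a\lesssim\delta^{-a}$. If $\delta(x)<1$ and $z_0\in\fD$ is nearest to $x$, then
integration over $B(z_0,\delta(x))$ alone gives $P_a(x)\gtrsim\delta(x)^{-a}$. The
field $F$ is smooth on $\R^d\setminus\fD$, with $\divv F=(q-1)P_q$ and
$|F|\le P_{q-1}$. Hence
\[
\delta^{-q}\lesssim1+\divv F\qquad\text{and}\qquad|F|\lesssim\delta^{1-q}.
\]
An integration by parts now yields
\[
\int|\psi/\delta|^q
\lesssim\int\bigl(|\psi|^q-F\cdot\nabla|\psi|^q\bigr)
\lesssim\int|\psi/\delta|^{q-1}\bigl(|\psi|+|\nabla\psi|\bigr).
\]
The left hand side is finite, so H\"older's inequality completes the proof.
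\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t-retract}}]
Let $\rho(s)=\cos(\frac\pi2\log_2s)$ for $s\in[\frac12,2]$ and $\rho(s)=0$
otherwise. Then $\rho$ is Lipschitz and $\rho(s)^2+\rho(2s)^2=1$ for
$s\in[\frac12,1]$. For integers $j\ge0$ put $\rho_j=\rho(2^j\delta)$. This
function is supported in the layer $\Sigma_j=\{2^{-j-1}\le\delta\le2^{-j+1}\}$ and
$|\nabla\rho_j|\lesssim2^j$. No point lies in more than three layers, and
$\sum_j\rho_j^2=1$ on $\R^d\setminus\fD$. So the function
\[
\Phi(x,y)=\sum_{j\ge0}\rho_j(x)\,e^{2\pi i2^jy}
\]
is locally Lipschitz on $(\R^d\setminus\fD)\times\R$, where it satisfies
\begin{equation}\label{e-Phi}
|\Phi|\le3,\qquad|\nabla_{x,y}\Phi|\lesssim1/\delta,\qquad
\int_0^1|\Phi(x,y)|^2\,dy=1.
\end{equation}
Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$ and define
\[
(S\psi)(x,y)=\chi(y)\,\Phi(x,y)\,(E\psi)(x),\qquad
(Rw)(x)=\int_0^1\overline{\Phi(x,y)}\,w(x,y)\,dy,
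\]
with $x\in\Omega$ in the second formula. By \eqref{e-Phi} both operators are
bounded between the $L^q$-spaces and $RS=I$. For $\psi\in C^\infty_\fD$ the
function $S\psi$ is Lipschitz, and \eqref{e-Phi} and the two lemmas give
\[
\|S\psi\|_{W^{1,q}(\R^{d+1})}
\lesssim\|\nabla E\psi\|_{L^q(\R^d)}+\|(E\psi)/\delta\|_{L^q(\R^d)}
\lesssim\|\psi\|_{W^{1,q}_\fD}.
\]
This extends to $W^{1,q}_\fD$ by density.

Finally, let $w\in C_c^\infty(\R^{d+1})$ and put
$G(x)=\int_0^1|\nabla_{x,y}w(x,y)|\,dy$. Then $Rw=\sum_j\rho_jw_j$ on $\Omega$,
where
\[
w_j(x)=\int_0^1e^{-2\pi i2^jy}\,w(x,y)\,dy
      =\int_0^1\frac{e^{-2\pi i2^jy}-1}{2\pi i2^j}\,\partial_yw(x,y)\,dy.
\]
The first expression gives $|\nabla w_j|\le G$ and the second gives
$|w_j|\le2^{-j}G$. Therefore
\[
|\rho_jw_j|+|\nabla(\rho_jw_j)|\lesssim\mathbf 1_{\Sigma_j}G.
\]
Each $\rho_jw_j$ is Lipschitz with compact support in $\R^d\setminus\fD$, so by
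mollification its restriction to $\Omega$ is in $W^{1,q}_\fD$. Since
$\sum_j\mathbf 1_{\Sigma_j}\le3$, the series converges in $W^{1,q}_\fD$ by
dominated convergence, and
$\|Rw\|_{W^{1,q}_\fD}\lesssim\|G\|_{L^q(\R^d)}\lesssim\|w\|_{W^{1,q}(\R^{d+1})}$.
Again the general case follows by density.
\end{proof}

\section{Parabolic operators on the real line}\label{S4}

Fix $0<c_\bullet\le c^\bullet$. Let $\ce(c_\bullet,c^\bullet)$ consist of the
measurable functions $\mu\colon\Omega\to\C^{d\times d}$ which satisfy, almost
everywhere,
\[
\RRe(\mu\xi\cdot\overline\xi)\ge c_\bullet|\xi|^2
\quad\text{and}\quad|\mu\xi|\le c^\bullet|\xi|\qquad(\xi\in\C^d).
\]
Such a function defines $\ca_q(\mu)\in\cl(W^{1,q}_\fD;W^{-1,q}_\fD)$ through
$\langle\ca_q(\mu)\psi,\varphi\rangle
=\int_\Omega\mu\nabla\psi\cdot\overline{\nabla\varphi}$.

In this section $\mu\colon\R\times\Omega\to\C^{d\times d}$ is measurable and
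$\mu_t=\mu(t,\cdot)\in\ce(c_\bullet,c^\bullet)$ for almost all $t\in\R$. Our aim
is the following existence theorem.

\begin{thm}\label{t-line}
There is an $\varepsilon\in(0,\frac14)$, depending only on $\Omega$, $\fD$,
$c_\bullet$ and $c^\bullet$, with the following property. If
\begin{equation}\label{e-range}
\Bigl|\frac1r-\frac12\Bigr|<\varepsilon\qquad\text{and}\qquad
\Bigl|\frac1q-\frac12\Bigr|<\varepsilon,
\end{equation}
then there is a linear map $f\mapsto u$ from $L^r(\R;W^{-1,q}_\fD)$ into
$\mr^r(\R;W^{1,q}_\fD,W^{-1,q}_\fD)$, with a bound independent of $\mu$, such that
\begin{itemize}
\item[\rm(a)] $u'(t)+\ca_q(\mu_t)u(t)+u(t)=f(t)$ for almost all $t\in\R$, and
\item[\rm(b)] if $f$ vanishes on a half-line $(-\infty,t_0)$, then so does $u$.
\end{itemize}
\end{thm}

Let $M$ and $H$ be the Fourier multipliers in the time variable with symbols
\[
\omega(\tau)=|1+i\tau|^{1/2}\qquad\text{and}\qquad
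h(\tau)=\frac{1+i\tau}{|1+i\tau|},
\]
so that $\partial_t+I=MHM$. The symbols are smooth and all their derivatives grow
at most polynomially. Hence $M$ and $H$ act on Schwartz functions and on tempered
distributions with values in any Banach space, and they commute with bounded
operators in the space variables, such as $R$, $S$ and $\nabla$. Define
\[
X_p=L_p(\R^{d+1})\qquad\text{and}\qquad
V_p=\{u\in L^r(\R;W^{1,q}_\fD):Mu\in L_p(\Omega)\},
\]
with $\|u\|_{V_p}=\|u\|_p+\|\nabla u\|_p+\|Mu\|_p$. By Proposition~\ref{p-mult}
and extension by zero, $H$ is bounded on $L_p(\Omega)$. The functions
$\vartheta\otimes\varphi$, with $\vartheta$ a Schwartz function and
$\varphi\in W^{1,q}_\fD$, are preserved by $H$ and span a dense subspace of
$L^r(\R;W^{1,q}_\fD)$. So $H$ is bounded on the latter space and on $V_p$.

We prepare the proof of Theorem~\ref{t-line} with three lemmas. The first says
that $V_p$ is a retract of the Lebesgue space $X_p$.

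\begin{lemma}\label{l-lift}
There are bounded operators $\cR\colon X_p\to V_p$ and $\cS\colon V_p\to X_p$,
consistent in $p$, such that $\cR\cS=I$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the Fourier multiplier on $\R\times\R^{d+1}$ with symbol
$(\omega(\tau)^2+|\xi|^2)^{1/2}$. The symbols of $\Lambda^{-1}$, $M\Lambda^{-1}$
and $\partial_k\Lambda^{-1}$, $1\le k\le d+1$, have the form
$m(\omega(\tau),\xi)$, where $m$ is smooth away from the origin and homogeneous of
degree $-1$ or $0$. Since $\omega\ge1$ and $|\tau\omega'(\tau)|\le\omega(\tau)$,
Proposition~\ref{p-mult} shows that these operators are bounded on $X_p$. Put
$\cR=R\Lambda^{-1}$ and $\cS=\Lambda S$. Then $\cR\cS=I$. Since
$\Lambda^2=M^2-\Delta$, one has
\[
M\cR g=R\,M\Lambda^{-1}g\qquad\text{and}\qquad
\cS u=M\Lambda^{-1}(SMu)-\sum_{k=1}^{d+1}\partial_k\Lambda^{-1}(\partial_kSu).
\]
So both operators are bounded by Theorem~\ref{t-retract}.
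\end{proof}

The second lemma is Kaplan's observation \cite{Kap}. Consider the form
\[
\fa(u,v)=\langle HMu,Mv\rangle+\langle\mu\nabla u,\nabla v\rangle,
\]
in which the pairings are integrals over $\R\times\Omega$. It is bounded on
$V_p\times V_{p'}$, uniformly in $\mu$. Put
$\eta=c_\bullet/(1+c^\bullet)\in(0,1)$ and $N=I+\eta H$.

\begin{lemma}\label{l-kaplan}
One has $\RRe\fa(u,Nu)\gtrsim\|u\|_{V_2}^2$ for all $u\in V_2$.
\end{lemma}
\begin{proof}
Since $|h|=1$ and $\RRe h\ge0$, Plancherel's theorem gives
\begin{align*}
\RRe\fa(u,Nu)
&=\RRe\langle HMu,Mu\rangle+\eta\|HMu\|_2^2
  +\RRe\langle\mu\nabla u,\nabla u+\eta H\nabla u\rangle\\
&\ge\eta\|Mu\|_2^2+(c_\bullet-\eta c^\bullet)\|\nabla u\|_2^2.
\end{align*}
Now use that $c_\bullet-\eta c^\bullet=\eta$ and $\|u\|_2\le\|Mu\|_2$.
\end{proof}

The third lemma is the standard product rule.

\begin{lemma}\label{l-product}
Let $J_0$ be an open interval, $u\in\mr^r(J_0;W^{1,q}_\fD,W^{-1,q}_\fD)$ and
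$v\in\mr^{r'}(J_0;W^{1,q'}_\fD,W^{-1,q'}_\fD)$. Then
$t\mapsto\langle u(t),v(t)\rangle$ belongs to $W^{1,1}(J_0)$, with derivative
$\langle u'(t),v(t)\rangle+\langle u(t),v'(t)\rangle$.
\end{lemma}
\begin{proof}
All three pairings are integrable over $J_0$. On a compact subinterval the
formula holds for the mollifications of $u$ and $v$ in time, and by H\"older's
inequality the three mollified pairings converge in $L^1$ there.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t-line}}]
Put $Q=I-\cS\cR$, so that $Q\cS=0$. Define $\cb\in\cl(X_p)$ by
\begin{equation}\label{e-B}
\langle\cb g,w\rangle=\fa(\cR g,N\cR w)+\langle Qg,Qw\rangle
\qquad(g\in X_p,\ w\in X_{p'}).
\end{equation}
These operators are consistent, and for each $p$ they are bounded uniformly in
$\mu$. For $g\in X_2$ the identity $g=\cS\cR g+Qg$ and Lemma~\ref{l-kaplan} give
\[
\|g\|_2^2\lesssim\|\cR g\|_{V_2}^2+\|Qg\|_2^2\lesssim\RRe\langle\cb g,g\rangle.
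\]
So there are $0<\alpha<\beta$, independent of $\mu$, with
$\RRe\langle\cb g,g\rangle\ge\alpha\|g\|_2^2$ and $\|\cb\|_2\le\beta$. Let
$K=I-\alpha\beta^{-2}\cb$. Expanding $\|Kg\|_2^2$ one finds
\[
\|K\|_2\le\kappa:=(1-\alpha^2\beta^{-2})^{1/2}<1.
\]
Choose $\gamma$, independent of $\mu$, such that $\|K\|_p\le\gamma$ when $1/p$ is
a corner of the square $[\frac14,\frac34]^2$. By Proposition~\ref{p-RT} this bound
holds on the whole square. Fix $\theta\in(0,1)$ with
$\kappa^{1-\theta}\gamma^\theta<1$ and put $\varepsilon=\theta/4$. If $p$
satisfies \eqref{e-range}, then $1/p=(1-\theta)(\frac12,\frac12)+\theta/p_1$ with
$1/p_1$ in the square. Hence $\|K\|_p\le\kappa^{1-\theta}\gamma^\theta<1$. So
$\cb$ is invertible on $X_p$, and the inverses
\[
\cb^{-1}=\alpha\beta^{-2}\sum_{n\ge0}K^n
\]
are consistent and uniformly bounded in the range \eqref{e-range}.

Given $f\in L^r(\R;W^{-1,q}_\fD)$, define $\tilde f\in X_p$ and $u\in V_p$ by
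\[
\langle\tilde f,w\rangle=\langle f,N\cR w\rangle\quad(w\in X_{p'}),\qquad
u=\cR\cb^{-1}\tilde f.
\]
Then $\|u\|_{V_p}\lesssim\|f\|_{L^r(\R;W^{-1,q}_\fD)}$.

`(a)'. Let $v=\vartheta\otimes\varphi$ with $\vartheta\in C_c^\infty(\R)$ and
$\varphi\in W^{1,q'}_\fD$. Since $|1+\eta h|\ge1-\eta$, there is a Schwartz
function $\vartheta_1$ with $N\vartheta_1=\vartheta$. Take $g=\cb^{-1}\tilde f$
and $w=\cS(\vartheta_1\otimes\varphi)$ in \eqref{e-B}. Then $N\cR w=v$ and $Qw=0$,
so
\[
\langle f,v\rangle=\fa(u,v)=\langle u,v-v'\rangle+\langle\mu\nabla u,\nabla v\rangle.
\]
This says that $u'=f-u-\ca_q(\mu_{(\cdot)})u$ as $W^{-1,q}_\fD$-valued
distributions. The right hand side belongs to $L^r(\R;W^{-1,q}_\fD)$, which gives
(a) together with the bound for $u'$.

`(b)'. By density and continuity we may assume that
$f\in C_c^\infty((t_0,\infty)\times\Omega)$. By consistency, the exponents $p$ and
$2$ then produce the same function $u$. So Lemma~\ref{l-product} applies with
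$r=q=2$ and $v=u$, and on $(-\infty,t_0)$ it gives
\[
\frac{d}{dt}\|u(t)\|_{L^2(\Omega)}^2
=-2\RRe\langle(\ca_2(\mu_t)+I)u(t),u(t)\rangle\le0.
\]
A nonnegative, nonincreasing and integrable function on $(-\infty,t_0)$ is zero.
\end{proof}

\section{Maximal parabolic regularity on a bounded interval}\label{S5}

As in \cite{DER}, a map $t\mapsto\mu_t$ from $J$ into $\ce(c_\bullet,c^\bullet)$ is
called {\bf $L^1$-measurable} if it is measurable with values in
$L^1(\Omega;\C^{d\times d})$. We can now prove the main result. It contains
\cite[Theorem~7.3]{DER}, which is stated for real coefficients.

\begin{thm}\label{t-main}
Let Assumption~\ref{assu} hold and let $0<c_\bullet\le c^\bullet$. There is an
open interval $\mathcal I\subset(1,\infty)$ around $2$, depending only on
$\Omega$, $\fD$, $c_\bullet$ and $c^\bullet$, with the following property. If
$r,q\in\mathcal I$ and $\mu\colon J\to\ce(c_\bullet,c^\bullet)$ is
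$L^1$-measurable, then $\{\ca_q(\mu_t)+I\}_{t\in J}$ has maximal parabolic
$L^r(J;W^{-1,q}_\fD)$-regularity, and
\begin{equation}\label{e-iso}
\partial_t+\ca_q(\mu_{(\cdot)})+I\colon
\mr^r_0(J;W^{1,q}_\fD,W^{-1,q}_\fD)\to L^r(J;W^{-1,q}_\fD)
\end{equation}
is a topological isomorphism. The norm of its inverse is bounded independently of
$\mu$ and $T$.
\end{thm}
\begin{proof}
Let $\mathcal I=\{s\in(1,\infty):|\frac1s-\frac12|<\varepsilon\}$, with
$\varepsilon$ from Theorem~\ref{t-line}. This interval is invariant under
$s\mapsto s'$. Since $L^1(J;L^1(\Omega))=L^1(J\times\Omega)$, the map $\mu$ has a
jointly measurable representative. In particular $t\mapsto\ca_q(\mu_t)$ is
strongly measurable, and the operator \eqref{e-iso} is well defined and bounded.
For $t\notin J$ let $\mu_t$ be $c_\bullet$ times the identity matrix.

To prove surjectivity, extend $f\in L^r(J;W^{-1,q}_\fD)$ by zero and apply
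Theorem~\ref{t-line}. The solution $u$ is continuous with values in $W^{-1,q}_\fD$
and vanishes on $(-\infty,0)$. So $u(0)=0$, and $u|_J$ is a preimage of $f$ with
the asserted bound.

To prove injectivity, let $u$ be in the kernel of \eqref{e-iso}. Since $u(0)=0$,
its extension by zero belongs to $\mr^r(J_0;W^{1,q}_\fD,W^{-1,q}_\fD)$, where
$J_0=(-\infty,T)$. Let $g\in C_c^\infty(J\times\Omega)$. Apply
Theorem~\ref{t-line} with the exponents $r',q'$, the adjoint matrices
$\mu_{-t}^*$ and the right hand side $g(-t)$, and then reverse time. This gives a
$v\in\mr^{r'}(\R;W^{1,q'}_\fD,W^{-1,q'}_\fD)$ which vanishes near $T$ and satisfies
\[
-v'+\ca_{q'}(\mu_{(\cdot)}^*)v+v=g.
\]
The function $t\mapsto\langle u(t),v(t)\rangle$ has compact support in $J_0$, and
by Lemma~\ref{l-product} its derivative is $-\langle u(t),g(t)\rangle$. Hence
$\int_J\langle u(t),g(t)\rangle\,dt=0$. As $g$ is arbitrary, $u=0$.

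Definition~\ref{d-mr} also requires that $\ca_q(\mu_s)+I$ be closed in
$W^{-1,q}_\fD$ for each $s\in J$. Apply the isomorphism \eqref{e-iso} for the
constant family $t\mapsto\mu_s$ to the function $u(t)=t\psi$, where
$\psi\in W^{1,q}_\fD$. It gives a constant $c$, independent of $\psi$, with
\[
\|\psi\|_{W^{1,q}_\fD}\le
c\bigl(\|\psi\|_{W^{-1,q}_\fD}+\|(\ca_q(\mu_s)+I)\psi\|_{W^{-1,q}_\fD}\bigr).
\]
So the graph norm is equivalent to the complete norm of $W^{1,q}_\fD$, and the
operator is closed.
\end{proof}

\section{Concluding remarks}\label{S6}

\begin{rem}
The lower bound on the coefficients entered only through the inequality
$\RRe\int_\Omega\mu_t\nabla\psi\cdot\overline{\nabla\psi}
\ge c_\bullet\int_\Omega|\nabla\psi|^2$ for $\psi\in W^{1,2}_\fD$. The proof
therefore applies to systems which satisfy this inequality. As in \cite{Mei}, each
component may have its own Dirichlet part satisfying Assumption~\ref{assu}, since
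Theorem~\ref{t-retract} can be used componentwise.
\end{rem}

\begin{rem}
The Ahlfors--David condition was used only in Lemma~\ref{l-hardy}. Hence
Theorem~\ref{t-main} remains true if Assumption~\ref{assu}(ii) is replaced by the
Hardy inequality of that lemma.
\end{rem}

\end{document}
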